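# Rogue waves of unbounded amplification for coupled derivative nonlinear Schrödinger equations with group-velocity mismatch

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

Rogue waves (RWs) are studied for the coupled derivative nonlinear Schrödinger equations (DNLSEs) of Chan, Malomed, Chow and Ding, with any number of components and arbitrary background amplitudes and wavenumbers. RWs of every order are constructed whenever baseband modulation instability (MI) is present, and are proved to be nonsingular. At first order, the amplification of the *total* amplitude is controlled by $\kappa=2\delta/(\gamma I_0)$, where $\delta$ is the group-velocity mismatch, $\gamma$ the self-steepening coefficient and $I_0$ the total background intensity. Without mismatch this ratio never exceeds three. For two components, any nonzero mismatch breaks that limit, and the least upper bound is exactly $1+2\sqrt\kappa$ for $\kappa\ge9$. A first-order RW can thus approach the intensity $8\delta/\gamma$ from an arbitrarily weak background. In an explicit family, both components are amplified without bound on backgrounds of equal amplitude.

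# I. INTRODUCTION

The standard model of a rogue wave (RW) is the Peregrine soliton [1], a ratio of quadratic polynomials which rises to three times its background. In coupled systems, such waves are associated with the long wavelength, or baseband, part of the modulation instability (MI) [2, 3].

Chan, Malomed, Chow and Ding [4] obtained first-order RWs for two derivative nonlinear Schrödinger equations (DNLSEs) with different group velocities. Their backgrounds had equal amplitudes and equal wavenumbers, and one component was amplified by a factor of about 3.9. The absence of singularities was tested only on examples. Unequal backgrounds, higher orders, larger amplification and the gauge transformation for nonzero mismatch were left open.

Taller waves have since been found in other models. Chen *et al.* obtained up to fivefold enhancement for coupled Fokas–Lenells equations [5], and ultrahigh peaks for a vector DNLSE [6]. With spin-orbit coupling, the enhancement of one component diverges as its own background vanishes [7]. Very large peaks in both components occur for rational solutions of degree four in a coherently coupled system [8], and periodic Fokas–Lenells breathers can be arbitrarily tall [9]. Higher-order RWs are known for scalar DNLSEs [10] and for the multi-component DNLSE without mismatch [11].

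A large ratio in one component may simply reflect a transfer of power from a stronger partner. The total amplitude is therefore a more demanding measure. We show that it can be amplified without bound by RWs of the lowest, quadratic, degree, and we determine the optimal law for weak backgrounds. To our knowledge, neither result has been obtained before for coupled DNLSEs.

The construction adapts established tools: the binary Darboux transformation [12], expansion at a branch point [13], and Gram determinants [14]. The amplitude bounds rest on two sum rules derived here.

Section II presents the model and its solutions. Section III treats regularity, localization and MI. The amplification law is derived in Section IV, and the gauge transformation in Section V. Section VI concludes.

# II. THE MODEL AND ROGUE WAVES OF ARBITRARY ORDER

Consider, for $j=1,\dots,n$,

$$iA_{j,t}+i\delta_jA_{j,x}+A_{j,xx}-\sigma\sum_l|A_l|^2A_j+i\gamma\sum_lA_l^*A_{l,x}A_j=0, \tag{1}$$

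with real coefficients and $\gamma\ne0$. Reflecting $x$ if necessary, we take $\gamma>0$. The mismatch is $\delta=(\max\delta_j-\min\delta_j)/2$. The system of Ref. [4] has $n=2$ and $\delta_1=-\delta_2=\delta$.

The substitution $q_j=\sqrt\gamma A_j\exp(i\delta_jx/2-i\delta_j^2t/4)$ gives

$$iq_t+q_{xx}+Vq=0,\qquad V=q^\dagger Mq+iq^\dagger q_x, \tag{2}$$

where $M=\mathrm{diag}(m_j)$ and $m_j=\delta_j/2-\sigma/\gamma$. The $m_j$ lie in an interval of length $\delta$.

A plane wave in which $A_j$ has amplitude $\rho_j>0$ and wavenumber $\beta_j$ becomes $q_{0j}=\sqrt{2w_j}\exp[ik_jx+i(V_0-k_j^2)t]$, where

$$w_j=\frac{\gamma\rho_j^2}{2},\quad k_j=\beta_j+\frac{\delta_j}{2},\quad \nu_j=k_j-m_j=\beta_j+\frac\sigma\gamma,\quad V_0=-2\sum w_j\nu_j .$$

We write

$$W=\sum w_j,\qquad I_0=\sum\rho_j^2,\qquad \kappa=\frac{\delta}{W}=\frac{2\delta}{\gamma I_0}. \tag{3}$$

With $y_j=\chi+k_j$, define

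$$G(\chi)=1+\sum\frac{w_j}{y_j},\qquad \lambda(\chi)=\chi+\frac1{G(\chi)}\sum\frac{w_j\nu_j}{y_j}.$$

Since $\operatorname{Im}G=-\operatorname{Im}\chi\sum w_j/|y_j|^2$, the function $G$ has no nonreal zeros. RWs will be attached to the roots of

$$\lambda'(\chi_0)=0,\qquad b=\operatorname{Im}\chi_0>0. \tag{4}$$

Near such a root, choose a local coordinate $z$ with $\lambda=\lambda(\chi_0)+z^\ell$, $\ell\ge2$. Fix an order $N\ge1$. For an analytic function of $z$, let $[\,\cdot\,]$ be the row of its Taylor coefficients of orders $n_l=1+(l-1)\ell$, $l=1,\dots,N$. Then $[\lambda\,\cdot\,]=[\,\cdot\,]\Lambda$, where $\Lambda$ is a single upper triangular Jordan block.

Let $\psi=\exp\{i\chi x+i(\chi^2-V_0)t+\vartheta(z)\}$, with $\vartheta$ an arbitrary polynomial. Define a row $\Psi$, a column $\Theta$, an $n\times N$ matrix $\Phi$ and an $N\times N$ matrix $K$ by

$$\Psi=[\psi],\quad \Theta^\dagger=[G\psi],\quad \Phi=-\int_x^\infty q_0\Psi\,dx,\quad K=-\int_x^\infty\Theta\Psi\,dx .$$

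The integrals converge because $b>0$. The RW of order $N$ is

$$q=q_0-\Phi K^{-1}\Theta . \tag{5}$$

Section III shows that $K$ is invertible everywhere.

*Verification of the solution*

The $j$th row of $\Phi$ is $q_{0j}[\psi/(iy_j)]$, and $\lambda G=\chi+W-\sum w_jm_j/y_j$. Hence

$$\Theta^\dagger=\Psi+\tfrac i2q_0^\dagger\Phi,\qquad \Psi_x+iW\Psi+\tfrac12q_0^\dagger M\Phi=i\Theta^\dagger\Lambda . \tag{6}$$

It follows that

$$\Phi^\dagger\Phi=2i(K-K^\dagger),\qquad \Psi^\dagger\Psi+\tfrac12\Phi^\dagger M\Phi=i(K^\dagger\Lambda-\Lambda^\dagger K), \tag{7}$$

because the $x$ derivatives agree by Eq. (6) and all terms vanish as $x\to+\infty$.

Put $\xi=K^{-1}\Theta$, $T=\Psi\xi=(\ln\det K)_x$ and $\mathcal L=i\partial_t+\partial_x^2+V_0$. The operator $\mathcal L$ annihilates $q_0$, $\Theta$ and $\Psi^*$, so

$$iK_t+K_{xx}=2\Theta\Psi_x,\qquad i\Phi_t+\Phi_{xx}=2q_0\Psi_x .$$

Applying $\mathcal L$ to $K\xi=\Theta$ gives $\mathcal L\xi=-2T_x\xi$. Then $\mathcal L(\Phi\xi)=2T_xq$, and therefore $\mathcal Lq+2T_xq=0$. It remains to prove that $V=V_0+2T_x$.

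The first relations in Eqs. (6) and (7) give

$$\Phi^\dagger q_0=2i(\Theta-\Psi^\dagger),\qquad \Phi^\dagger q_{0,x}=2i(\Theta_x-\Psi_x^\dagger)-2W\Psi^\dagger,\qquad q^\dagger\Phi=2i(\Psi-\xi^\dagger K).$$

Consequently the total intensity satisfies

$$q^\dagger q=2W+4\operatorname{Im}T. \tag{8}$$

Differentiation gives $q_x=q_{0,x}-\Phi K^{-1}\Theta_x-Tq$ and $T_x=\Psi_x\xi+\Psi K^{-1}\Theta_x-T^2$. Combining these identities,

$$iq^\dagger q_x=iq_0^\dagger q_{0,x}+2T_x+\Xi,\qquad \Xi=2|T|^2-4\operatorname{Re}(\Psi_x\xi)+4W\operatorname{Im}T .$$

The second relations in Eqs. (6) and (7) give

$$-2\operatorname{Re}(q_0^\dagger M\Phi\xi)=-4\operatorname{Re}(i\Theta^\dagger\Lambda\xi)+4\operatorname{Re}(\Psi_x\xi)-4W\operatorname{Im}T,$$

$$\xi^\dagger\Phi^\dagger M\Phi\xi=4\operatorname{Re}(i\Theta^\dagger\Lambda\xi)-2|T|^2 .$$

Thus $q^\dagger Mq=q_0^\dagger Mq_0-\Xi$, and $V=V_0+2T_x$ as required.

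*The first-order wave*

For $N=1$, $\Psi$ is a linear polynomial times an exponential, and the integrals are elementary. After a translation in $x$ and $t$,

$$\frac{q_j}{q_{0j}}=u_j\,\frac{F(Z;\,p+1-u_j)}{F(Z;\,p)},\qquad F(Z;p)=(Z+p)(Z^*-p^*)+1, \tag{9}$$

where, with all quantities evaluated at $\chi_0$,

$$Z=2b(x+2\chi_0t),\qquad u_j=y_j^*/y_j,\qquad p=ib\,G'/G .$$

The background of Ref. [4] has $\rho_j=\rho$ and $\beta_j=-\Gamma/2$, where $\Gamma=\gamma\rho^2$. With $S=\sigma\rho^2$ and $\Omega_0=-2\chi_0$, Eq. (4) becomes

$$(\Omega_0^2-\Gamma^2-\delta^2)^2+(2\Gamma^2-4S)\{(\Omega_0+\Gamma)^2+\delta^2\}=0 .$$

This is the quartic of Ref. [4], and Eq. (9) reduces to the solution given there, up to translations and constant phases.

Multiplying $\chi,k_j,m_j,w_j$ by a common positive factor amounts to rescaling $x$, $t$ and $q$. It leaves $\kappa$, $u_j$, $p$ and all amplification ratios unchanged. We may therefore normalize $2b=1$ in the proofs.

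# III. EXISTENCE OF REGULAR ROGUE WAVES AND ITS RELATION TO MODULATION INSTABILITY

### A. Regularity and localization

**For every root of Eq. (4) and every $N$, the solution (5) is smooth on the whole $(x,t)$ plane, and**

$$q_j/q_{0j}=u_j^N+O\big((|x|+|t|)^{-1}\big). \tag{10}$$

**Different orders give different solutions, none of which is a plane wave.**

Suppose that $Kv=0$ or $K^\dagger v=0$ at some point. The first relation in Eq. (7) gives $|\Phi v|^2=0$, and then $Kv=K^\dagger v$. Hence $\ker K=\ker K^\dagger\subset\ker\Phi$. For $v$ in this kernel, the second relation gives $|\Psi v|^2=0$, and then $K^\dagger\Lambda v=0$.

The kernel is thus invariant under $\Lambda$. If nonzero, it contains the eigenvector $(1,0,\dots,0)^T$, so that $\Psi_1=\Phi_{j1}=0$. But these two entries are nonvanishing multiples of $x+2\chi_0t+c_0$ and $x+2\chi_0t+c_0+i/y_j$, with the same constant $c_0$. They cannot both vanish, so $K$ is invertible.

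For localization, set $2b=1$, $\psi_0=\psi|_{z=0}$, $\Psi=\psi_0P$ and $\Theta=\psi_0^*\tilde P$. The entries $P_l$ and $\tilde P_l$ are polynomials in $x,t$. Their leading parts are nonzero multiples of $(x+2\chi_0t)^{n_l}$ and its conjugate. Let $\partial=\partial_x$, and let $\partial_1,\partial_2$ denote its action on $\tilde P$ and $P$ respectively. Then

$$-\frac{K}{|\psi_0|^2}=\frac{1}{1-\partial_1-\partial_2}\tilde PP=\sum_{k\ge0}\Big(\frac{\partial^k}{(1-\partial)^{k+1}}\tilde P\Big)\Big(\frac{\partial^k}{(1-\partial)^{k+1}}P\Big), \tag{11}$$

and the sum is finite.

In the Cauchy–Binet expansion of the determinant, the highest degree comes only from $k=0,\dots,N-1$. Its leading part is a product of two Wronskians of distinct powers. It is therefore a nonzero multiple of $|x+2\chi_0t|^{2d}$, where $d=N+(\ell-1)N(N-1)/2$.

Next, $q_j/q_{0j}=\det(K-\Theta\Phi_j/q_{0j})/\det K$, with $\Phi_j$ the $j$th row of $\Phi$. The matrix in the numerator has the form (11) with

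$$\tilde P\to(1+iy_j-\partial)\tilde P,\qquad P\to(iy_j+\partial)^{-1}P .$$

This multiplies the leading part of the determinant by $\{(1+iy_j)/(iy_j)\}^N=u_j^N$. Since $|x+2\chi_0t|^2$ is positive definite, Eq. (10) follows. Finally, $V-V_0=2T_x\sim-4d/x^2$ at fixed $t$, which distinguishes the orders and excludes plane waves.

### B. Modulation instability

Let $e=\exp\{i\epsilon(x-vt)\}$, with $\epsilon\ne0$ real and $v$ nonreal. Write

$$q_j=q_{0j}\{1+a_j^+e+(a_j^-e)^*\},\qquad V=V_0+V_+e+(V_-e)^* .$$

With $\chi_\pm=(-v\pm\epsilon)/2$, linearization of Eq. (2) gives

$$a_j^\pm=\pm\frac{V_\pm}{2\epsilon(\chi_\pm+k_j)},\qquad V_\pm=-2\sum w_j\{\nu_j(a_j^++a_j^-)\pm\epsilon a_j^\pm\}.$$

The difference of the last two equations is $G(\chi_+)V_+=G(\chi_-)V_-$. Either of them then reduces to

$$\lambda(\chi_+)=\lambda(\chi_-).$$

A related description for the vector nonlinear Schrödinger equation appears in Ref. [15].

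Baseband MI means here, as in Ref. [4], that a branch $v(\epsilon)$ has a nonreal limit as $\epsilon\to0$. Dividing by $\epsilon$ and applying Hurwitz's theorem, this happens exactly when Eq. (4) has a root. **Every plane wave with baseband MI therefore carries nonsingular RWs of all orders.**

# IV. WAVE PROFILES AND THE AMPLIFICATION LAW

Define the total amplification ratio of the first-order wave (9) by

$$\mathcal A=\sup_{x,t}\Big(\sum_j|A_j|^2\big/I_0\Big)^{1/2}.$$

For any number of components and any background, the following bounds hold.

**(i) One has $\mathcal A\le1+2\sqrt{1+\kappa}$. If $\kappa\ge9$, then $\mathcal A\le1+2\sqrt\kappa$.**

**(ii) If $\delta=0$, or if all the $\beta_j$ are equal, then $\mathcal A\le3$.**

Conversely, fix the two-component system with any $\sigma$, $\gamma>0$ and $\delta>0$.

**(iii) Over the backgrounds of given intensity $I_0$, the supremum of $\mathcal A$ is at least $1+2\sqrt\kappa$. Hence, for $I_0\le2\delta/(9\gamma)$, the supremum of the height over all first-order RWs is**

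$$\sup\sqrt{|A_1|^2+|A_2|^2}=\sqrt{I_0}+\sqrt{8\delta/\gamma}. \tag{12}$$

**If $\rho_2/\rho_1$ is also prescribed, this supremum still tends to $\sqrt{8\delta/\gamma}$ as $I_0\to0$.**

**(iv) With $\rho_1=\rho_2$, values $\mathcal A>3$ occur for every $\kappa>0$. As $\kappa\to\infty$, both components can be amplified without bound at the same point.**

By (ii), neither component on the backgrounds of Ref. [4] can be amplified by more than $3\sqrt2\approx4.24$. Going beyond this value requires different carrier wavenumbers.

*The peak intensity*

Set $2b=1$, so that $1/y_j=i(u_j-1)$ with $|u_j|=1$. Let $C_j=w_j|u_j-1|^2>0$ and $E=2iG(\chi_0)$. The definitions give

$$E=2i-2\sum w_j(u_j-1),\qquad \operatorname{Re}E=\sum C_j,\qquad pE=\sum C_ju_j=-\sum w_j(u_j-1)^2. \tag{13}$$

Write $p=re^{i\theta}$ and $E=|E|e^{i\alpha}$, with $|\alpha|<\pi/2$. Equation (13) implies $r\le\cos\alpha$, and regularity at $Z=0$ implies $r<1$. We may thus define

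$$\tau=\sqrt{1-r^2},\qquad \sin\alpha=\tau\sin\varphi,\qquad|\varphi|\le\pi/2 .$$

With $Z=e^{i\theta}(Z_1+iZ_2)$, Eq. (8) reads

$$q^\dagger q-2W=8r\,\frac{(\tau^2+Z_1^2-Z_2^2)\sin\theta+2Z_1Z_2\cos\theta}{(\tau^2+Z_1^2+Z_2^2)^2+4r^2Z_2^2}. \tag{14}$$

If $r=0$ then $\mathcal A=1$, so assume $r>0$. The denominator is at least $D=\tau^4+2\tau^2Z_1^2+2Z_2^2$. Since $2|Z_1Z_2|\le\tau Z_1^2+Z_2^2/\tau$, the numerator is at most $\max(\sin\theta,\tau)D/\tau^2$. Comparing also with the value at $Z=0$,

$$1+\frac{4\operatorname{Im}p}{W\tau^2}\le\mathcal A^2\le1+\frac{4a}{W\tau},\qquad a=r\max\Big(1,\frac{\sin\theta}{\tau}\Big). \tag{15}$$

*The constraint from the mismatch*

Put $\eta_j=y_j^{-2}-2ip\,y_j^{-1}=-(u_j-1)^2+2p(u_j-1)$. Equation (4) is equivalent to

$$\sum w_j\nu_j\eta_j=G. \tag{16}$$

The definitions of $G$ and $p$ give $\sum w_j\eta_j=2ip$ and $\sum w_jy_j\eta_j=G-1-2ipW$. As $m_j=y_j-\chi_0-\nu_j$, it follows that

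$$\sum w_jm_j\eta_j=-1-2ip(W+\chi_0).$$

Let $L(u)=\operatorname{Re}(p^*u)-r^2$, so that $w_j\operatorname{Re}(p^*\eta_j)=C_jL(u_j)$. Multiplying by $p^*$ and taking real parts yields the sum rules

$$\sum C_jL(u_j)=0,\qquad\sum m_jC_jL(u_j)=-L(1). \tag{17}$$

Measuring the $m_j$ from the midpoint of their range gives $|L(1)|\le\frac\delta2\sum C_j|L(u_j)|$.

On the unit circle, $|L(u)|=\frac r2|u-u_+||u-u_-|$, where $u_\pm=e^{i\theta}(r\pm i\tau)$. By Eq. (13),

$$\sum C_j|u_j-u_\pm|^2=2\tau|E|(\tau\cos\alpha\mp r\sin\alpha).$$

The product of these two sums is $(2\tau^2|E|\cos\varphi)^2$. The Cauchy–Schwarz inequality therefore gives

$$2|r-\cos\theta|\le\delta\,\tau^2|E|\cos\varphi . \tag{18}$$

*The constraint from the background*

Define real vectors by $X_j+iY_j=e^{-i\alpha}(u_j-1)$, and use the scalar product with weights $w_j$. With $Q=\cos\alpha+r\cos(\theta-\alpha)$, Eq. (13) gives

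$$\langle1,X\rangle=\sin\alpha-\tfrac12|E|,\qquad\langle1,Y\rangle=\cos\alpha,\qquad\|Y\|^2=\tfrac12Q|E|,$$

$$\langle X,Y\rangle=-\tfrac12r|E|\sin(\theta-\alpha),\qquad\|X\|^2\|Y\|^2-\langle X,Y\rangle^2=(\tfrac12\tau|E|\cos\varphi)^2 .$$

In particular $Y\ne0$ and $Q>0$. Let $J=\sqrt W\|Y\|$, and define $\omega\in[0,\pi/2)$ by $\cos\alpha=J\cos\omega$. Apply Cauchy–Schwarz to the parts of $1$ and $X$ orthogonal to $Y$:

$$\big|\langle1,X\rangle\|Y\|^2-\langle1,Y\rangle\langle X,Y\rangle\big|\le\tfrac12\tau|E|J\sin\omega\cos\varphi .$$

The left side equals $\frac12|E|\,\big|\sin\alpha\cos\alpha+r\sin\theta-\|Y\|^2\big|$. Hence $\|Y\|^2\le\tau\{a+J\sin(\varphi+\omega)\}$. Inserting $1/W=\|Y\|^2/J^2$ in Eq. (15), we obtain

$$\mathcal A^2\le1+4h^2+4h\sin(\varphi+\omega),\qquad h=a/J . \tag{19}$$

*The threefold limit*

If $\sin\theta\le\tau$, then $a=r\le\cos\alpha$. Thus $h\le1$ and $\mathcal A\le3$.

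For $\delta=0$, Eq. (18) forces $\cos\theta=r$, so this case applies. If all the $\beta_j$ are equal, the $\nu_j$ have a common value $\nu$, and Eq. (16) becomes $E=-4\nu p$. Then $|\sin\theta|=|\sin\alpha|\le\tau$, and the same case applies. This proves (ii).

*The general upper bound*

It remains to treat $\sin\theta>\tau$. Then $|\cos\theta|<r$, and $\cos\varphi>0$ by Eq. (18). We have

$$\tau^2J^2(h^2-\cos^2\omega)=r^2\sin^2\theta-\tau^2\cos^2\alpha\le r^2(r-\cos\theta)(r+\cos\theta).$$

Equation (18) can be written as $Q(r-\cos\theta)\le\kappa\tau^2J^2\cos\varphi$. Since $r<1$, these give

$$h^2-\cos^2\omega\le\kappa\cos\varphi\;\frac{r(r+\cos\theta)}{Q}.$$

To bound $Q$, use $\cos\alpha\ge r$ and an elementary identity:

$$Q\ge r(1+r\cos\theta+\tau\sin\theta\sin\varphi),\qquad(1+r\cos\theta)^2=(r+\cos\theta)^2+\tau^2\sin^2\theta .$$

If $\varphi\ge0$, they imply $Q\ge r(r+\cos\theta)$, and hence

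$$h^2\le\cos^2\omega+\kappa\cos\varphi . \tag{20}$$

If $\varphi<0$, they imply $Q\ge r(r+\cos\theta)\cos\varphi$ by Cauchy–Schwarz, and hence $h^2\le\cos^2\omega+\kappa$. Also $\sin(\varphi+\omega)\le\sin\omega$ in this case. Thus Eqs. (19) and (20) both hold with $\varphi$ replaced by zero, and we make that replacement. In either case $\mathcal A\le1+2h\le1+2\sqrt{1+\kappa}$.

Now let $\kappa\ge9$. If $h\le\sqrt\kappa$, there is nothing more to prove. Otherwise put $d_1=|e^{i\varphi}-1|$ and $d_2=|e^{i(\varphi+\omega)}-i|$. Then $\cos\omega\le|e^{i\omega}-i|\le d_1+d_2$, and Eq. (20) gives

$$h^2-\kappa\le(d_1+d_2)^2-\frac\kappa2d_1^2\le\frac{\kappa\,d_2^2}{\kappa-2}.$$

We have $h-\sqrt\kappa\le(h^2-\kappa)/(2\sqrt\kappa)$. Moreover, $2\sqrt\kappa+1\le\kappa-2$ precisely when $\kappa\ge9$. Therefore

$$h^2+h-\kappa-\sqrt\kappa\le\frac{2\sqrt\kappa+1}{\kappa-2}\cdot\frac{\sqrt\kappa\,d_2^2}{2}\le\frac{h\,d_2^2}{2}=h-h\sin(\varphi+\omega).$$

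Equation (19) now yields $\mathcal A^2\le(1+2\sqrt\kappa)^2$. This proves (i).

*Waves approaching the bound*

For $n=2$ the construction can be reversed. Choose $w_j>0$ and unimodular $u_j\ne1$. They determine $y_j$, $G$ and $p$, with $\operatorname{Im}y_j=1/2$.

Suppose that $L(1)L(u_2)\ne0$. Then $\eta_2$ is not a real multiple of $2ip=w_1\eta_1+w_2\eta_2$, so Eq. (16) has a unique real solution $\nu_1,\nu_2$. For any $\chi_0$ with imaginary part $1/2$, put $k_j=y_j-\chi_0$ and $m_j=k_j-\nu_j$. Equation (4) then holds, and Eq. (17) gives

$$m_1-m_2=\frac{L(1)}{C_2L(u_2)},\qquad\kappa=\frac{|L(1)|}{WC_2|L(u_2)|}. \tag{21}$$

Scaling, with relabeling if $m_1<m_2$, makes $m_1-m_2$ equal to the prescribed $\delta$. The choice of $\operatorname{Re}\chi_0$ makes $m_1+m_2=-2\sigma/\gamma$. Every such set of data thus gives a RW of the prescribed system.

Take

$$u_1=i,\qquad u_2=e^{-i\varepsilon},\qquad w_1=1+w_2\sin\varepsilon,$$

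and let $\varepsilon\to0^+$ with $w_2\varepsilon$ bounded. Here $E=C_1+C_2$ is real, $C_1=2w_1$, and $C_2\sim w_2\varepsilon^2\to0$. Consequently

$$p=\frac{iC_1+u_2C_2}{C_1+C_2}\to i,\qquad\tau^2=\frac{C_1C_2|i-u_2|^2}{(C_1+C_2)^2}\sim\frac{C_2}{w_1}.$$

Both $L(1)$ and $L(u_2)$ tend to $-1$. Equations (15) and (21) give

$$\kappa\sim\frac1{WC_2},\qquad\mathcal A^2\ge1+4w_1\kappa\,(1+o(1)). \tag{22}$$

First choose $w_2=\mu/\sin\varepsilon$. Then $w_1=1+\mu$ and $\kappa\to\mu^{-2}$, locally uniformly in $\mu>0$. By the intermediate value theorem, any prescribed $\kappa$ is realized exactly along a sequence with $\mu\to\kappa^{-1/2}$. The lower bound in Eq. (22) tends to $(1+2\sqrt\kappa)^2$. Together with (i), this proves Eq. (12).

Alternatively, keep $w_2/w_1$ fixed. Then $w_1\to1$, and $\kappa$ tends continuously to infinity. Equation (22) and (i) give $\mathcal A^2I_0\to8\delta/\gamma$, which completes (iii). In this limit, Eq. (14) shows that the total intensity at $t=0$ tends to the Lorentzian $(8\delta/\gamma)/(1+4\delta^2x^2)$.

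*Equal background amplitudes*

Let $0<s<1$, $c=\sqrt{1-s^2}$ and $\zeta\ge0$. Take $u_{1,2}=ic\mp s$ and $w_1=w_2=1/\{2(c+\zeta)\}$. Then $p=(ic-s^2)/(1+i\zeta)$, and Eqs. (15) and (21) become

$$\kappa=\frac{(c+\zeta)^2\,|1+s^4-c\zeta|}{sc^2\,|s^2-c\zeta|},\qquad\mathcal A^2\ge1+\frac{4(c+\zeta)(c+\zeta s^2)}{\zeta^2+s^2c^2}.$$

For $\zeta=1-\mu s$ and $s\to0$, one finds $\kappa\to4\mu$ and $\mathcal A^2\ge9+12\mu s+O(s^2)$, locally uniformly in $\mu>0$. The intermediate value theorem again realizes every $\kappa>0$, now with $\mathcal A>3$.

For $\zeta=0$, one has $\tau=sc$ and $p+1-u_{1,2}=1\pm s-s^2$. In the original variables, with $\rho_1=\rho_2=\rho$ and $\Gamma=\gamma\rho^2$, the parameters are

$$\delta=\Gamma\Big(s+\frac1{s^3}\Big),\qquad\beta_{1,2}=-\frac\sigma\gamma\mp\frac{\Gamma(1\mp s)}{2s^3},\qquad\chi_0=\frac\sigma\gamma-\frac\Gamma2\Big(1+\frac1{s^2}-ic\Big). \tag{23}$$

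Equation (9) gives, at the origin,

$$|A_1|=\Big(\frac2s-1\Big)\rho,\qquad|A_2|=\Big(\frac2s+1\Big)\rho . \tag{24}$$

This proves (iv). For example, $s=1/2$ gives the ratios 3 and 5 at $\delta=8.5\,\Gamma$, and $s=1/10$ gives 19 and 21 at $\delta=1000.1\,\Gamma$.

The parameters (23) can be checked directly. For $\Gamma=2$ they give

$$y_{1,2}=-1\pm s+ic,\qquad G=-\frac ic,\qquad\frac1{y_{1,2}^2}+\frac{G'}{G\,y_{1,2}}=-\frac12\Big(1\pm s+\frac{is^2}c\Big).$$

Weighting the last two expressions by $\nu_{1,2}=\mp(1\mp s)/s^3$ and adding gives $G$, which is the condition $\lambda'=0$.

# V. THE GAUGE TRANSFORMATION AND ITS CONSEQUENCES

Equation (2) has the conservation law

$$(q^\dagger q)_t+\{2\operatorname{Im}(q^\dagger q_x)+\tfrac12(q^\dagger q)^2\}_x=0 .$$

There is thus a real function $\Pi$ with $\Pi_x=q^\dagger q$ and $\Pi_t=-2\operatorname{Im}(q^\dagger q_x)-\frac12(q^\dagger q)^2$. Substituting $q=Ue^{i\Pi/2}$ in Eq. (2) gives

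$$iU_t+U_{xx}+\sum_l\Big(\frac{\delta_l}2-\frac\sigma\gamma\Big)|U_l|^2\,U+i\{(U^\dagger U)U\}_x=0. \tag{25}$$

This extends the transformation used in Ref. [4] to $\delta\ne0$. The mismatch reappears as a difference between the Kerr coefficients. Since $|U_j|=\sqrt\gamma|A_j|$, all the amplification ratios above apply to Eq. (25).

For $\delta=0$, Eq. (25) is the usual vector DNLSE of optics and plasma physics. By (ii), its first-order waves (9) satisfy $|A_j|/\rho_j\le3\sqrt{I_0}/\rho_j$. A very large enhancement is then possible only in a component that carries a small share of the background. Equation (24) shows that unequal Kerr coefficients remove this restriction.

# VI. CONCLUSION

For Eq. (1), baseband MI guarantees nonsingular RWs of every order, for any number of components and any plane wave with nonzero amplitudes. In the two-component system, the threefold limit on the total amplitude of first-order waves holds if and only if the group velocities coincide. With a mismatch, and for $I_0\le2\delta/(9\gamma)$, the least upper bound on the height is $\sqrt{I_0}+\sqrt{8\delta/\gamma}$. It is independent of the cubic coefficient $\sigma$ and does not vanish with the background.

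Several questions remain. For $0<\kappa<9$, the supremum of $\mathcal A$ has only been located between $\max(3,1+2\sqrt\kappa)$ and $1+2\sqrt{1+\kappa}$. The bounds concern the first-order waves (9), and the optimal heights at higher order have not been determined. We have not shown that every localized solution has the form (5), nor examined the robustness of these waves to noise.

# REFERENCES

[1] D. H. Peregrine, J. Aust. Math. Soc. B **25**, 16 (1983).

[2] F. Baronio, M. Conforti, A. Degasperis, S. Lombardo, M. Onorato and S. Wabnitz, Phys. Rev. Lett. **113**, 034101 (2014).

[3] F. Baronio, S. Chen, P. Grelu, S. Wabnitz and M. Conforti, Phys. Rev. A **91**, 033804 (2015).

[4] H. N. Chan, B. A. Malomed, K. W. Chow and E. Ding, "Rogue waves for a system of coupled derivative nonlinear Schrödinger equations," arXiv:1601.00896.

[5] S. Chen, Y. Ye, J. M. Soto-Crespo, P. Grelu and F. Baronio, Phys. Rev. Lett. **121**, 104101 (2018).

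[6] S. Chen, C. Pan, P. Grelu, F. Baronio and N. Akhmediev, Phys. Rev. Lett. **124**, 113901 (2020).

[7] C.-C. Ding, Q. Zhou and B. A. Malomed, arXiv:2408.00322.

[8] W.-R. Sun, L. Liu and P. G. Kevrekidis, arXiv:2007.00393.

[9] Y.-H. Wang, B.-H. Wang, J. Liu and L.-C. Zhao, arXiv:2612.12562.

[10] B. Yang, J. Chen and J. Yang, arXiv:1912.05589.

[11] H. Lin and L. Ling, arXiv:2312.12203.

[12] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, Berlin, 1991).

[13] B. Guo, L. Ling and Q. P. Liu, Phys. Rev. E **85**, 026607 (2012).

[14] Y. Ohta and J. Yang, Proc. R. Soc. A **468**, 1716 (2012).

[15] L. Ling and L.-C. Zhao, arXiv:1704.00404.
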